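\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OP}{\Omega_{\Phi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Lebesgue spectrum in Pisot tiling spaces]{Lebesgue spectrum in Pisot tiling spaces: irrational dilations and odd multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pisot substitution, tiling space, Lebesgue spectrum, spectral multiplicity}
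\subjclass[2020]{Primary 37A30, 37B52; Secondary 37B10, 52C23}

\begin{abstract}
A Pisot substitution tiling space of coincidence rank greater than one has a continuous part in its spectrum. In the Rudin--Shapiro substitution and its relatives this part contains a Lebesgue component, the dilation is an integer, and the Lebesgue multiplicity is even. We show that neither of the last two features is forced. Every real quadratic field is generated by the dilation of a one-dimensional Pisot substitution with a Lebesgue component, and there is an explicit example with dilation $2+\sqrt2$. There are weakly mixing substitution tiling flows with a Lebesgue component, with dilations of arbitrarily high degree. Finally, for every odd $N\ge29$ there is a substitution of constant length and coincidence rank two whose continuous spectrum is Lebesgue of multiplicity exactly $N$.
\end{abstract}

\maketitle

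\section{Introduction}

Put a point scatterer with a complex weight at the left end of each tile of a tiling of the line. The {\em diffraction measure} of this weighted Delone set has a pure point part, a singular continuous part, and an absolutely continuous part. The first is the mark of a crystal or quasicrystal, and the last is what independent random weights produce. Diffraction can be studied through the translation flow on the {\em hull} of the tiling: when the weights are determined by the tiles, the diffraction measure can be read from spectral measures of that flow (\cite{D}). We say that the flow has a {\em Lebesgue component} if its unitary representation contains the regular representation $L^2(\R)$. If the absolutely continuous part of the representation is a sum of $N$ copies of $L^2(\R)$, then $N$ is the {\em Lebesgue multiplicity}. The same terms apply to $\Z$-actions.

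The tilings in this article come from a primitive one-dimensional substitution $\Phi$ with dilation $\lambda>1$, and the hull is the tiling space $\OP$. The flow has nonconstant eigenfunctions exactly when $\lambda$ is a Pisot number (\cite{S1}). In that case the map $g:\OP\to\T_{max}$ onto the maximal equicontinuous factor is a.e.\ $cr(\Phi)$-to-one for an integer $cr(\Phi)$, the {\em coincidence rank}, and the spectrum is pure discrete if and only if $cr(\Phi)=1$ (\cite{BKw}, \cite{BK}). The Pisot conjectures (see \cite{ABBLS}) concern conditions that force rank one.

The structure of the spaces of higher rank was taken up by Barge in \cite{B}. For rank two he factors $g$ as
$$\OP\longrightarrow\Omega_s\longrightarrow\Omega_p\longrightarrow\T_{max},$$
where the outer maps are measure isomorphisms and the middle one is a double cover. The continuous spectrum is therefore carried by the functions that are odd under the deck involution. Barge uses the action of the substitution on odd cochains to bound cohomology. We use the odd part, and its analogue for larger cyclic symmetry groups, to study the type of the continuous spectrum.

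That type is often singular. Criteria for singularity are given in \cite{BeS} for constant length, and in \cite{BGM} and \cite{BuS} for general substitutions. In the other direction there is the Rudin--Shapiro substitution, which has coincidence rank two and Lebesgue multiplicity two (\cite{Q1}). Further examples, built from Hadamard and Fourier matrices, appear in \cite{Q1}, \cite{F}, \cite{CGS} and \cite{FM}. All of these have constant length, hence integer dilation, and we know of no earlier example of another kind.

\begin{question}\label{q1}
Can a one-dimensional substitution with irrational dilation have a Lebesgue component? Can the dilation be a Pisot number? Can the flow be weakly mixing?
\end{question}

A second question goes back to the problem of Helson and Parry (\cite{HP}) on Lebesgue components of finite multiplicity. Mathew and Nadkarni (\cite{MN}) obtained multiplicity two, and Ageev (\cite{A}) and Lema\'nczyk (\cite{L}) obtained every even multiplicity. Guenais (\cite{G}) related multiplicity one, for Morse cocycles, to flat polynomials. For substitutions, every finite Lebesgue multiplicity that we have seen computed is even.

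\begin{question}\label{q2}
Can the Lebesgue multiplicity of a substitution be odd?
\end{question}

We answer all parts of both questions affirmatively (Theorems \ref{pisot}, \ref{weak} and \ref{odd} in the text).

\medskip
\noindent{\bf Theorem A}: {\em Every real quadratic field is generated by the dilation of a primitive Pisot substitution whose tiling flow has a Lebesgue component.}

\medskip
\noindent{\bf Theorem B}: {\em Every real number field $K\ne\Q$ generated by square roots of integers is generated by the dilation of a primitive substitution whose tiling flow is weakly mixing and has a Lebesgue component.}

\medskip
\noindent{\bf Theorem C}: {\em Let $N$ be a positive integer that is even or at least $29$. There is a primitive substitution of constant length and coincidence rank two whose spectrum consists of the discrete spectrum of the dyadic odometer and a Lebesgue component of multiplicity exactly $N$.}

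\medskip
The new content of Theorem C is the odd case. In all three theorems the tiles can be weighted by roots of unity so that the diffraction measure is a positive multiple of Lebesgue measure. The smallest instance of Theorem A is the substitution
\begin{equation}\label{rule}
\begin{aligned}
a_k&\mapsto a_{k+5}\,b_k\,c_{k+2}\,d_{k+3}, &\qquad b_k&\mapsto a_k\,b_k\,c_k,\\
d_k&\mapsto a_{k+3}\,b_k\,c_{k+6}\,d_{k+5}, & c_k&\mapsto b_k\,c_{k+4}\,d_k,
\end{aligned}
\qquad(k\in\Z/8\Z),
\end{equation}
with dilation $2+\sqrt2$. It can be checked in a few lines (Example \ref{silver}).

To prove the theorems we attach a root of unity, the {\em spin}, to each tile, and we ask that the substituted tiles and their translates be orthogonal for an inner product weighted by tile length. This yields a Lebesgue component whose multiplicity is the number of tile types, spin ignored (Theorem \ref{white}). For tiles of equal length this is the known mechanism behind the Golay--Rudin--Shapiro recursion and the examples of \cite{F} and \cite{FM}. The point is to allow unequal lengths. For Theorems A and B, an irrational ratio of lengths is balanced by the square roots in the inner products of mutually unbiased bases. For Theorem C, we use a $7\times7$ weighing matrix. It produces patches with holes, which we fill with tiles from a finer scale.

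We do not obtain a unit dilation, a field that is not generated by square roots, or an odd multiplicity below $29$. We also do not show that any of these is impossible.

\section{Preliminaries}

Let $\A$ be a set with $N$ elements, and let $\omega_a>0$ for $a\in\A$. The {\em prototile} $\tau_a$ is the interval $[0,\omega_a]$ marked with $a$. For a root of unity $\gamma$ and $x\in\R$, the {\em tile} $\gamma\tau_a+x$ is the interval $[x,x+\omega_a]$ marked with $(\gamma,a)$. Following \cite{FM}, we call $\gamma$ its {\em spin}. A {\em patch} $P$ is a finite set of tiles with disjoint interiors, and $|P|$ is their total length. A patch with support $[0,\ell]$ is a {\em block of length} $\ell$.

A {\em spin substitution} with dilation $\lambda>1$ assigns to each $a\in\A$ a block $\Phi(\tau_a)$ of length $\lambda\omega_a$. We fix a finite group $G$ of roots of unity containing the spins that occur in these blocks, and put
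$$\Phi(\gamma\tau_a+x)=\gamma\Phi(\tau_a)+\lambda x\qquad(\gamma\in G).$$
This is an ordinary tile substitution on $N|G|$ prototiles. The words {\em primitive} and {\em tiling space} refer to that substitution. The group $G$ acts on $\OP$ by multiplying all spins, and this action commutes with translation and with $\Phi$. Forgetting spins gives the {\em underlying substitution} $\phi$ on the alphabet $\A$.

We will use the following standard facts.

\begin{theorem}\label{tools}
Let $\Phi$ be a primitive one-dimensional substitution with dilation $\lambda$.
\begin{enumerate}
\item The flow $T\mapsto T-y$ on $\OP$ is minimal and has a unique invariant probability measure $\mu$.
\item If $\Phi$ is non-periodic, it induces a homeomorphism of $\OP$ that preserves $\mu$.
\item If $\Phi$ is non-periodic, the flow is weakly mixing if and only if $\lambda$ is not a Pisot number.
\item If $\Phi$ is non-periodic and $\lambda$ is a Pisot number, then all eigenfunctions can be taken continuous, and $g:\OP\to\T_{max}$ is a.e.\ $cr(\Phi)$-to-one.
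\end{enumerate}
\end{theorem}
\begin{proof}
For (1) and (3) see \cite{S1}. Invertibility in (2) is the recognizability theorem of \cite{M} and \cite{S2}, and invariance of $\mu$ follows from (1). For (4) see \cite{S3} and \cite{BK}.
\end{proof}

By (2), each $T\in\OP$ is divided in a unique way into {\em level-$k$ supertiles} $\gamma\Phi^k(\tau_c)+x$, which correspond to the tiles of $\Phi^{-k}(T)$.

We write $(u,v)$ for the Hermitian product on $\C^m$, linear in $u$. Two orthonormal bases of $\C^m$ will be called {\em unbiased} if $\sqrt m\,(x,x')$ is a root of unity for every $x$ in the first and $x'$ in the second. This is slightly stronger than the usual definition.

\begin{lemma}\label{bases}
If $m\not\equiv2\pmod4$, then $\C^m$ has four pairwise unbiased bases.
\end{lemma}
\begin{proof}
By taking tensor products, it suffices to treat odd $m$, and $m=2^e$ with $e\ge2$. For odd $m$, take the standard basis and, for $r=0,1,2$, the basis consisting of the vectors
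$$m^{-1/2}\big(\exp(2\pi i(rk^2+sk)/m)\big)_{k\in\Z/m\Z},\qquad s\in\Z/m\Z.$$
Distinct values of $r$ differ by a unit modulo $m$. Completing the square and evaluating the Gauss sum shows that the bases are unbiased.

For $m=2^e$, Wootters and Fields (\cite{WF}) construct $m+1$ orthonormal bases with $|(x,x')|=m^{-1/2}$ for vectors in different bases. One is the standard basis, and the others have entries in $m^{-1/2}\{\pm1,\pm i\}$. For vectors from two of the latter, $m(x,x')$ is a Gaussian integer of norm $2^e$. It is thus a unit times $(1+i)^e$, which is $\sqrt m$ times a root of unity.
\end{proof}

\section{Unitary Substitutions}

We identify a patch $P$ with the vector of measures $(\delta^P_a)_{a\in\A}$, where
$$\delta_a^P=\sum_{\gamma\tau_a+x\in P}\gamma\,\delta_x .$$
A {\em virtual patch} is any vector, indexed by $\A$, of finitely supported complex measures on $\R$. Virtual patches can be translated, added, and multiplied by scalars. The sum of patches whose supports have disjoint interiors is their union. Let $\hat P_a(t)=\int e^{-2\pi ixt}\,d\delta^P_a(x)$, and define the function
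$$\la P,Q\ra(t)=\sum_{a\in\A}\omega_a\,\hat P_a(t)\,\overline{\hat Q_a(t)}.$$
Equations involving $\la P,Q\ra$ are meant to hold for all $t\in\R$. A {\em system} is a family of patches $P_i$ with
$$\la P_i,P_j\ra=|P_i|\,\delta_{ij}.$$
The prototiles form a system.

Translating $P$ multiplies $\hat P(t)$ by a function of modulus one. So the members of a system can be translated independently, and the result is a system. For the same reason, if $\la P_i,Q\ra=0$ for all $i$, then $\la P,Q\ra=0$ for every linear combination $P$ of translates of the $P_i$. This allows us to modify one part of a system at a time.

\begin{lemma}\label{mix}
Let $P_1,\dots,P_k$ be members of a system whose supports have disjoint interiors and equal total length. Let $(W_{si})$ be a $k\times k$ matrix with nonzero orthogonal rows, each entry of which is $0$ or a root of unity. Replacing $P_1,\dots,P_k$ by the patches $Q_s=\sum_iW_{si}P_i$ gives a system.
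\end{lemma}
\begin{proof}
We have $\la Q_s,Q_{s'}\ra=|P_1|\sum_iW_{si}\overline{W_{s'i}}=|Q_s|\,\delta_{ss'}$.
\end{proof}

When $W$ has no zero entries we say that the $P_i$ have been {\em mixed}. All the $Q_s$ then have the same support, and they differ only in their spins. Mixing is possible for every $k$, by using the Fourier matrix. For $k=2$ and $k=4$ it can be done with a Hadamard matrix, whose entries are $\pm1$.

A spin substitution is {\em unitary} if the blocks $\Phi(\tau_a)$, $a\in\A$, form a system. Let $F_k(t)$ be the matrix whose column $c$ is $\hat P(t)$ for $P=\Phi^k(\tau_c)$. This is the part of the Fourier matrix of \cite{BGM} that belongs to the identity character of $G$. We have $F_{k+1}(t)=F_k(t)F_1(\lambda^kt)$. With $D=\mathrm{diag}(\omega_a)$, unitarity says that $F_1^*DF_1=\lambda D$. Since these matrices are square, $\lambda^{-k/2}D^{1/2}F_k(t)D^{-1/2}$ is unitary for all $k$ and $t$. In particular, powers of $\Phi$ are unitary, and
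\begin{equation}\label{dual}
F_k(t)D^{-1}F_k(t)^*=\lambda^kD^{-1}.
\end{equation}
The mean value of $|F_1(t)_{ac}|^2$ is the number of $a$'s in $\phi(c)$. Averaging the diagonal of (\ref{dual}) therefore shows that $(1/\omega_a)$ is a right eigenvector of the matrix of $\phi$, with eigenvalue $\lambda$. The lengths form a left eigenvector. The same vectors, taken constant in the spin, are eigenvectors of the matrix of $\Phi$.

\begin{lemma}\label{primitive}
If there is a unitary substitution with dilation $\lambda$, then for some $k\ge1$ there is a primitive one with dilation $\lambda^k$.
\end{lemma}
\begin{proof}
A nonnegative matrix with positive left and right eigenvectors is a direct sum of irreducible matrices. So for some $k$, the set $G\times\A$ splits into classes on each of which $\Phi^k$ is a primitive substitution. These classes are permuted by $G$. Let $\mathcal C$ be one of them, let $G_0$ be its stabilizer, and let $\A_0$ be its projection to $\A$. For $a\in\A_0$ choose $(\gamma_a,a)\in\mathcal C$. Then $\mathcal C=\{(\gamma\gamma_a,a):\gamma\in G_0,\ a\in\A_0\}$. Taking the tiles $\gamma_a\tau_a$ as new prototiles turns $\Phi^k|_{\mathcal C}$ into a spin substitution with alphabet $\A_0$ and group $G_0$. The blocks $\gamma_a\Phi^k(\tau_a)$ still form a system.
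\end{proof}

For a primitive spin substitution, let
$$H=\{f\in L^2(\OP,\mu):f(\gamma T)=\gamma f(T)\text{ for all }\gamma\in G\}.$$

\begin{theorem}\label{white}
Let $\Phi$ be a primitive unitary substitution with $\sharp\A=N$. Then $\Phi$ is non-periodic, and the translation flow on $H$ is unitarily equivalent to the sum of $N$ copies of the regular representation of $\R$. If each tile is weighted by its spin, the diffraction measure is a positive multiple of Lebesgue measure.
\end{theorem}
\begin{proof}
For $a\in\A$ and $h\in C_c(\R)$, define a continuous function in $H$ by
\begin{equation}\label{Ea}
E_ah(T)=\sum_{\gamma\tau_a+x\in T}\gamma\,h(-x).
\end{equation}
The operator $E_a$ intertwines translation on $\R$ with the flow. Fix $c\in\A$, and suppose that $T$ contains the block $P=\Phi^k(\tau_c)$. On $[0,\lambda^k\omega_c]$, the function $y\mapsto E_ah(T-y)$ agrees with $\delta^P_a*h$ except within a bounded distance of the two ends. Both functions are bounded independently of $k$, and $\delta^P_a*h$ vanishes outside a bounded neighborhood of this interval. Ergodic averages of continuous functions converge uniformly, by unique ergodicity. With Plancherel's theorem this gives
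$$\int E_ah\,\overline{E_bh'}\,d\mu=\lim_{k\to\infty}\frac1{\lambda^k\omega_c}\int_\R F_k(t)_{ac}\overline{F_k(t)_{bc}}\;\hat h(t)\overline{\widehat{h'}(t)}\,dt .$$
The left side does not depend on $c$. Averaging over $c\in\A$ and using (\ref{dual}), we find
\begin{equation}\label{iso}
\int E_ah\,\overline{E_bh'}\,d\mu=\frac{\delta_{ab}}{N\omega_a}\int_\R h\,\overline{h'}.
\end{equation}
Thus $E(h_a)_{a\in\A}=\sum_a\sqrt{N\omega_a}\,E_ah_a$ extends to an equivariant isometry $E:L^2(\R)^\A\to H$. In particular the flow is not periodic. Summing (\ref{iso}) over $a$ and $b$ shows that the autocorrelation of the spin-weighted point set is $\big(\sum_a(N\omega_a)^{-1}\big)\delta_0$. This proves the statement about diffraction.

It remains to show that $E$ is onto. Note that (\ref{Ea}) remains valid a.e.\ for bounded measurable $h$ of compact support, since the sum there has $L^1$-norm at most a constant times $\|h\|_1$. Define $E^k_ch(T)$ as in (\ref{Ea}), but summing over the level-$k$ supertiles $\gamma\Phi^k(\tau_c)+x$ of $T$. Then $E^k_ch=(E_c\tilde h)\circ\Phi^{-k}$ with $\tilde h(y)=h(\lambda^ky)$, so $E_c^k$ extends boundedly to $L^2(\R)$. Sorting the tiles of $T$ by supertile gives
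$$\sum_aE_ah_a=\sum_cE^k_ch'_c,\qquad\text{where }\ \widehat{h'_c}(t)=\sum_aF_k(t)_{ac}\,\hat h_a(t).$$
The matrices $F_k(t)$ and their inverses are bounded in $t$, so $(h_a)\mapsto(h'_c)$ is a bijection of $L^2(\R)^\A$. Hence the range of $E$ contains $E^k_ch$ for all $k$, $c$ and $h$.

Say that a bounded measurable function on $\OP$ has {\em level $k$} if it depends only on the type, spin and position of the level-$k$ supertile containing $0$. A bounded function that depends only on the tiles within distance $R$ of $0$ agrees with a function of level $k$, having the same bound, off a set of measure $O(R\lambda^{-k})$. So the functions of all levels together are dense in $L^2(\OP)$. The orthogonal projection onto $H$ is $f\mapsto|G|^{-1}\sum_\gamma\bar\gamma\,f(\gamma\,\cdot)$. It takes a function of level $k$ to one of the form $\sum_cE^k_ch_c$, with $h_c$ supported in $[0,\lambda^k\omega_c]$. The range of $E$ is therefore dense in $H$. It is also closed.
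\end{proof}

The next observation explains why the examples we want cannot be found among the closest relatives of Rudin--Shapiro.

\begin{prop}\label{restrict}
Let $\Phi$ be a unitary substitution with $\sharp\A=N$ and $G=\{\pm1\}$. Then $\lambda^N$ is an integer. If all tiles have the same length, then $N$ is even.
\end{prop}
\begin{proof}
The matrix $F_1(0)$ has integer entries and $|\det F_1(0)|^2=\lambda^N$. If all lengths are $1$, summing the entries of (\ref{dual}) shows that $\sum_c|\sum_aF_1(t)_{ac}|^2$ is constant. Its coefficient of frequency $\lambda-1$ is a sum of $N$ signs, and it must vanish.
\end{proof}

\section{Irrational Dilations}

We begin with the substitution (\ref{rule}).

\begin{example}\label{silver}
Let $\A=\{a,b,c,d\}$ with lengths $\sqrt2,1,1,\sqrt2$, let $\zeta=e^{\pi i/4}$, and read a subscript $k$ in (\ref{rule}) as the spin $\zeta^k$. The substituted tiles have lengths $2+2\sqrt2$, $2+\sqrt2$, $2+\sqrt2$ and $2+2\sqrt2$. So the dilation is the Pisot number $\lambda=2+\sqrt2$.

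Lay $\tau_a,\tau_b,\tau_c,\tau_d$ end to end. Up to translation, the four substituted tiles are the linear combinations of these with coefficient vectors
$$(-\zeta,1,i,-\bar\zeta),\qquad(1,1,1,0),\qquad(0,1,-1,1),\qquad(-\bar\zeta,1,-i,-\zeta).$$
Since $\sqrt2\,\zeta=1+i$, these vectors are orthogonal for the weights $\sqrt2,1,1,\sqrt2$. Hence $\Phi$ is unitary. It is also primitive: the image of every letter with subscript $k$ contains $b_k$, and iteration leads from $b_k$ to $a_k$, $c_k$, $d_k$ and $b_{k+5}$. By Theorem \ref{white}, the flow has a Lebesgue component.

The symbolic shift of (\ref{rule}) has a Lebesgue component as well. To see this, let $F'_k(t)$ be defined like $F_k(t)$, but with every letter given length one when positions are computed. Each image in (\ref{rule}) is a subword of $abcd$ up to spins. So $F'_{k+1}=F'_k\Delta C\Delta'$, where $\Delta,\Delta'$ are diagonal unitary matrices and $C$ has the four vectors above as columns. Thus (\ref{dual}) holds for $F'_k$, with the same $D$. Sum its entries, take the coefficient of a nonzero integer frequency $l$, divide by $\lambda^k$, and let $k\to\infty$. By unique ergodicity, the sequence of spins has correlation zero at lag $l$. Its spectral measure is therefore Lebesgue measure.
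\end{example}

We turn to the general construction. Fix a positive integer $p$ with $4\mid p$, and put
$$n=p(p+1),\qquad\kappa=(p+\sqrt n)(p+1+\sqrt n)=2n+(2p+1)\sqrt n .$$
Lemma \ref{bases} applies in both of the dimensions $p$ and $p+1$. Since $(2p+1)^2=4n+1$, the algebraic conjugate $\kappa'$ of $\kappa$ satisfies
\begin{equation}\label{conj}
\frac15<|\kappa'|=\frac{\sqrt n}{2p+1+2\sqrt n}<\frac14 .
\end{equation}
Every real quadratic field $\Q(\sqrt m)$ is $\Q(\sqrt n)$ for some such $p$. Indeed, Pell's equation $x^2-my^2=1$ has a solution with $y$ positive and even, and $p=my^2$ gives $n=mx^2y^2$.

We will multiply the lengths in a system by $\kappa$ repeatedly. Starting the process costs an extra factor $n$, and to reach a Pisot number we must pay this cost only once. The following notion records what is carried from one step to the next.

Let $\{r,s\}=\{p,p+1\}$ and $\alpha>0$. An {\em $(r,s,\alpha)$-pair} consists of $n$ blocks $L_i$ of length $\alpha$ and a linear map $M$ from $\C^r\otimes\C^s$ to virtual patches, such that:
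\begin{enumerate}
\item[(i)] $\la L_i,L_j\ra=\alpha\,\delta_{ij}$, $\la L_i,M(u)\ra=0$, and $\la M(u),M(u')\ra=\sqrt n\,\alpha\,(u,u')$;
\item[(ii)] there are pairwise unbiased bases $X_0,X_1,X_2$ of $\C^r$ and unbiased bases $Y_0,Y_1$ of $\C^s$ such that $M(x\otimes y)$ is a block of length $\sqrt n\,\alpha$ whenever $x\in X_0\cup X_1\cup X_2$ and $y\in Y_0\cup Y_1$.
\end{enumerate}

\begin{lemma}\label{step}
From an $(r,s,\alpha)$-pair one can form an $(s,r,(s+\sqrt n)\alpha)$-pair by translations and linear combinations.
\end{lemma}
\begin{proof}
Write $X_0=\{x_1,\dots,x_r\}$ and $Y_0=\{y_1,\dots,y_s\}$. Let $J=[0,\sqrt n\,\alpha]$. Place $p$ consecutive intervals of length $\alpha$ immediately to the left of $J$, and $p$ more immediately to its right. Call them {\em slots}, and number them $2,\dots,2p+1$ from left to right. Thus $J$ lies between slots $p+1$ and $p+2$. Index the blocks $L_i$ by the pairs $(k,j)$ with $1\le k\le r$ and $1\le j\le s$, and translate $L_{kj}$ onto slot $k+j$.

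For fixed $j$, the $L_{kj}$ occupy slots $j+1,\dots,j+r$. For fixed $k$, they occupy slots $k+1,\dots,k+s$. Since $r,s\in\{p,p+1\}$, each of these runs starts at a slot numbered at most $p+2$ and ends at one numbered at least $p+1$. So its union with $J$ is an interval.

Define linear maps on $\C^r\otimes\C^s$ by
$$L(u)=\sum_{k,j}(u,x_k\otimes y_j)L_{kj},\qquad P=\sqrt r\,L+M,\qquad Q=\sqrt s\,L-M .$$
Since $rs=n$, condition (i) gives
\begin{equation}\label{PQ}
\begin{aligned}
\la P(u),Q(u')\ra&=0,\\
\la P(u),P(u')\ra&=(r+\sqrt n)\,\alpha\,(u,u'),\\
\la Q(u),Q(u')\ra&=(s+\sqrt n)\,\alpha\,(u,u').
\end{aligned}
\end{equation}
Put $\alpha'=(s+\sqrt n)\alpha$. For $y\in Y_1$ we have
$$Q(x_k\otimes y)=\sum_j\sqrt s\,(y,y_j)L_{kj}-M(x_k\otimes y).$$
The coefficients are roots of unity, so this is a patch supported on an interval of length $\alpha'$. Translate these $n$ patches to start at $0$, and call the resulting blocks $L'_i$.

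In the same way, for $x\in X_1\cup X_2$, the virtual patch $P(x\otimes y_j)$ is a patch. Its support is an interval of length $\ell=(r+\sqrt n)\alpha$ that depends only on $j$. For any $x\in\C^r$, let $P_j(x)$ be the image of $P(x\otimes y_j)$ under the translation taking that interval to $[(j-1)\ell,j\ell]$. Choose pairwise unbiased bases $Z_0,Z_1,Z_2$ and $Z_3=\{z_1,\dots,z_s\}$ of $\C^s$, and define a linear map on $\C^s\otimes\C^r$ by
$$M'(y\otimes x)=\sum_j\sqrt s\,(y,z_j)P_j(x).$$
If $y\in Z_0\cup Z_1\cup Z_2$ and $x\in X_1\cup X_2$, this is a block of length $s\ell=\sqrt n\,\alpha'$. So (ii) holds. By (\ref{PQ}), $\la P_j(x),P_{j'}(x')\ra=\ell\,\delta_{jj'}(x,x')$, and hence $\la M'(u),M'(u')\ra=s\ell\,(u,u')$. The other two relations in (i) are immediate from (\ref{PQ}).
\end{proof}

\begin{prop}\label{multiply}
Let $k\ge1$ and $\lambda=n\kappa^k$. Suppose that a system contains $n$ blocks of length $\beta$ and $n$ blocks of length $\sqrt n\,\beta$. These can be replaced by $n$ blocks of length $\lambda\beta$ and $n$ blocks of length $\lambda\sqrt n\,\beta$ so as to give a new system.
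\end{prop}
\begin{proof}
Let $\alpha=\sqrt n\,\beta$, and let the $L_i$ be the blocks of length $\alpha$. Choose four pairwise unbiased bases $X_0,\dots,X_3$ of $\C^p$ and four pairwise unbiased bases $Y_0,\dots,Y_3$ of $\C^{p+1}$. Lay the blocks of length $\beta$ end to end starting at $0$, and index them as $S_{xy}$ with $x\in X_3$ and $y\in Y_3$. Put
$$M(u)=\sum_{x,y}\sqrt n\,(u,x\otimes y)S_{xy}.$$
Since $n\beta=\sqrt n\,\alpha$, we have a $(p,p+1,\alpha)$-pair.

Applying Lemma \ref{step} $2k$ times gives a $(p,p+1,\kappa^k\alpha)$-pair. Evaluating its linear map on one of the product bases in (ii) gives $n$ blocks of length $\sqrt n\,\kappa^k\alpha=\lambda\beta$. Laying its blocks of length $\kappa^k\alpha$ end to end and mixing them gives $n$ blocks of length $\lambda\alpha$. By (i) and Lemma \ref{mix}, these $2n$ blocks form a system. They are linear combinations of translates of the original $2n$ blocks, so they are orthogonal to the remaining members of the given system.
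\end{proof}

\begin{theorem}\label{pisot}
Let $K$ be a real quadratic field. There is a primitive non-periodic substitution whose dilation is a Pisot number generating $K$ and whose tiling flow has a Lebesgue component.
\end{theorem}
\begin{proof}
Choose $p$ with $K=\Q(\sqrt n)$, and choose $k$ with $4^k\ge n$. By (\ref{conj}), the conjugate of $\lambda=n\kappa^k$ has modulus less than $1$. So $\lambda$ and all its powers are Pisot numbers generating $K$. Take $n$ prototiles of length $1$ and $n$ of length $\sqrt n$, and apply Proposition \ref{multiply} to the system they form. Assigning the new blocks bijectively to the prototiles, with lengths matched, defines a unitary substitution with dilation $\lambda$. Now apply Lemma \ref{primitive} and Theorem \ref{white}.
\end{proof}

\begin{theorem}\label{weak}
Let $K=\Q(\sqrt{m_1},\dots,\sqrt{m_d})$ be a real field of degree $2^d$, where the $m_i$ are integers and $d\ge1$. There is a primitive non-periodic substitution whose dilation generates $K$ and whose tiling flow is weakly mixing and has a Lebesgue component.
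\end{theorem}
\begin{proof}
For each $i$ choose $p_i$, $n_i$, $\kappa_i$ as above with $\Q(\sqrt{n_i})=\Q(\sqrt{m_i})$, and put $\lambda_i=n_i\kappa_i$. Since $n_i\ge20$, (\ref{conj}) shows that the conjugate $\lambda_i'$ satisfies $1<|\lambda'_i|<\lambda_i$. Let $\lambda=\lambda_1\cdots\lambda_d$. Every nontrivial automorphism of $K$ takes $\lambda$ to a number of modulus strictly between $1$ and $\lambda$. So each power of $\lambda$ generates $K$ and is not a Pisot number.

For each $I\subset\{1,\dots,d\}$, take $n_1\cdots n_d$ prototiles of length $\prod_{i\in I}\sqrt{n_i}$. Fix $i$, and match each $I$ not containing $i$ with $I\cup\{i\}$. This divides the system into groups to which Proposition \ref{multiply} applies with $n=n_i$ and $k=1$. Applying it to each group multiplies all lengths by $\lambda_i$ and preserves their multiplicities. Doing so for $i=1,\dots,d$ in turn gives a unitary substitution with dilation $\lambda$. The result follows from Lemma \ref{primitive}, Theorem \ref{white}, and (3) of Theorem \ref{tools}.
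\end{proof}

\section{Coincidence Rank Two}

In this section $G=\{\pm1\}$, and the lengths $\omega_a$ and the dilation $\lambda$ are integers. Cut each tile into unit intervals, called {\em cells}. Mark each cell with the type and spin of its tile and with its place in that tile. Then $\Phi$ induces a substitution $\theta$ of constant length $\lambda$ on the marked cells. If $\Phi$ is primitive, so is $\theta$. Its subshift is the set $X\subset\OP$ of tilings with integer vertices, and $\OP$ is the unit suspension of $X$. We write $\Z_\lambda$ for the odometer $\varprojlim\Z/\lambda^k\Z$.

To find the exact Lebesgue multiplicity, we must control the even functions as well as the odd ones. We do so with a coincidence argument in the manner of Dekking (\cite{De}).

\begin{lemma}\label{criterion}
Let $\Phi$ be unitary with $\sharp\A=N$. Suppose that the underlying substitution $\phi$ is primitive, and that:
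\begin{enumerate}
\item for some $k$, all the words $\phi^k(a)$ have the same first letter;
\item some word $\phi(a)$ contains $\max_b\omega_b$ consecutive letters of length one.
\end{enumerate}
Then $\Phi$ is primitive and non-periodic, and $cr(\Phi)=2$. Moreover $L^2(X)=L^2(\Z_\lambda)\oplus H_X$, where the shift has Lebesgue spectrum of multiplicity $N$ on $H_X$.
\end{lemma}
\begin{proof}
The matrix of $\Phi$ has the form $\left(\begin{smallmatrix}U&V\\V&U\end{smallmatrix}\right)$, as in \cite{B}. Here $U+V$ is the matrix of $\phi$, and $U-V=F_1(0)$ has spectral radius $\sqrt\lambda$. So $\lambda$ is a simple, strictly dominant eigenvalue with positive left and right eigenvectors, and $\Phi$ is primitive. Theorem \ref{white} now applies, and $\Phi$ is non-periodic.

Let $H_X$ be the space of functions on $X$ that are odd under the change of all spins. For $T\in X$, let $f_a(T)=\gamma$ if $\gamma\tau_a\in T$, and let $f_a(T)=0$ if there is no such $\gamma$. For $T\in X$ and $0\le y<1$,
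$$E_ah(T-y)=\sum_{j\in\Z}h(j+y)f_a(T+j).$$
Since $E$ is an isometry onto $H$, the shifts of the $N$ functions $\sqrt{N\omega_a}\,f_a$ form an orthonormal basis of $H_X$. This is the assertion about $H_X$.

Let $\bar\theta$ be $\theta$ with spins forgotten. For a digit $0\le j<\lambda$, let $\bar\theta_j$ send a cell to the cell in place $j$ of its image. We claim that any two cells $c,c'$ are identified by some composition of the $\bar\theta_j$. By primitivity and (2), for large $k$ the word $\bar\theta^k(c)$ contains $\max_b\omega_b$ consecutive cells each of which is a whole tile. In one of these places, $\bar\theta^k(c')$ has the initial cell of a tile. So some composition takes both $c$ and $c'$ to initial cells, and by (1) a power of $\bar\theta_0$ then identifies them. Identifying cells two at a time, we obtain a string $w$ of digits whose composition is constant.

By (2) of Theorem \ref{tools}, each $T\in X$ is divided uniquely into level-$k$ cells of length $\lambda^k$. The positions of $[0,1]$ within the level-$k$ cells containing it define a factor map $\pi:X\to\Z_\lambda$. Haar-a.e.\ $z\in\Z_\lambda$ contains $w$ infinitely often in its digit sequence, and its digits are not eventually constant. For such $z$ and $T\in\pi^{-1}(z)$, the mark of each level-$k$ cell containing $[0,1]$ is determined by $z$, apart from its spin. The spin of the cell $[0,1]$ determines all of these spins, and the level-$k$ cells exhaust $\R$. So $\pi^{-1}(z)$ consists of exactly two tilings, which differ by a change of all spins. Hence the even functions on $X$ are precisely $L^2(\Z_\lambda)$.

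As $H_X$ contains no eigenfunctions, the maximal equicontinuous factor of $\OP$ is the suspension of $\Z_\lambda$. The factor map is a.e.\ two-to-one, so $cr(\Phi)=2$.
\end{proof}

Mixing with Hadamard matrices of orders $2$ and $4$ does not change the parity of the number of patches of any given total length. The next lemma moves an odd count from length $2$ to length $8$.

\begin{lemma}\label{gadget}
Let $u_1,\dots,u_6$ be prototiles of length $1$, and let $d_0,\dots,d_{10}$ be prototiles of length $2$. These seventeen members of the system of prototiles can be replaced by seventeen blocks with spins $\pm1$, whose underlying words are as follows:
$$\begin{array}{c|c|l}
\text{number}&\text{length}&\text{word}\\ \hline
1&8&w_1=d_0d_1d_2d_3\\
4&8&w_2=u_5d_8d_9d_{10}u_6\\
4&16&w_3=u_1u_3u_5u_4u_2u_3u_5u_4u_1u_6d_7u_2u_6d_7\\
2&16&w_4=d_0d_1d_1d_2d_4d_5d_5d_6\\
2&16&w_5=d_1d_0d_3d_4d_3d_6d_5d_6\\
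4&32&w_6=d_0u_1u_1d_2u_2u_2d_4u_1u_1d_6u_2u_2u_3u_3u_4u_4u_3u_3u_4u_4d_2d_3d_4d_5 .
\end{array}$$
\end{lemma}
\begin{proof}
The {\em shape} of a patch is the set of integers $j$ for which $[j,j+1]$ lies in its support. Each step below is an application of Lemma \ref{mix}, preceded by translations.

(a) Mix $u_1$ with $u_2+4$, mix $u_3$ with $u_4+2$, and mix $u_5$ with $u_6+7$. This gives two patches of each of the shapes $\{0,4\}$, $\{0,2\}$ and $\{0,7\}$.

(b) Mix the two patches of shape $\{0,4\}$, the second moved by $8$. Mix the two of shape $\{0,2\}$, the second moved by $4$. Mix one of shape $\{0,7\}$ with $d_7+8$. We get two patches of each of the shapes
$$A=\{0,4,8,12\},\qquad B=\{0,2,4,6\},\qquad C=\{0,7,8,9\}.$$
Fill the gap in the other patch of shape $\{0,7\}$ with $d_8,d_9,d_{10}$, and mix these four patches. This gives four blocks with word $w_2$.

(c) Mix one patch of shape $A$ with one of shape $B$, the latter moved by $14$. This gives two patches of shape
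$$S=\{0,4,8,12,14,16,18,20\}.$$
One patch of shape $A$, one of shape $B$ and two of shape $C$ remain. The sets $A$, $B+1$, $C+2$, $C+6$ partition $\{0,\dots,15\}$. Mixing in these positions gives four blocks with word $w_3$.

(d) Lay $d_0,\dots,d_6$ end to end starting at $0$. Apply Lemma \ref{mix} with the following weighing matrix, whose rows are orthogonal:
$$\left(\begin{array}{rrrrrrr}
1&-1&-1&1&0&0&0\\
0&0&1&1&-1&-1&0\\
1&1&0&0&-1&1&0\\
0&1&-1&0&0&-1&1\\
-1&0&0&1&0&1&1\\
0&-1&0&-1&-1&0&1\\
1&0&1&0&1&0&1
\end{array}\right).$$
Call the resulting patches $R_1,\dots,R_7$. Each has total length $8$, and $R_1$ is a block with word $w_1$.

(e) The supports of $R_3$ and $R_4+2$ tile $[0,16]$, and so do the supports of $R_6-2$ and $R_5+2$. Mixing these pairs gives two blocks with word $w_4$ and two with word $w_5$.

(f) The patch $R_7$ has shape $\{0,1,4,5,8,9,12,13\}$. This set, $S+2$ and $S+3$ partition $\{0,\dots,23\}$, and $R_2+20$ has support $[24,32]$. Mixing these four patches gives four blocks with word $w_6$.
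\end{proof}

\begin{theorem}\label{odd}
Let $N$ be a positive integer that is even or at least $29$. There is a primitive non-periodic substitution of constant length $2$ or $4$, with coincidence rank two, whose subshift has spectrum consisting of the discrete spectrum of the dyadic odometer and a Lebesgue component of multiplicity exactly $N$. Its tiling flow also has Lebesgue multiplicity $N$.
\end{theorem}
\begin{proof}
It suffices to find a unitary substitution on $N$ letters, with $\lambda=2$ or $4$, that satisfies the hypotheses of Lemma \ref{criterion}.

First let $N=29$. To the prototiles of Lemma \ref{gadget}, add $e_1,\dots,e_8$ of length $4$ and $h_1,\dots,h_4$ of length $8$. Apply that lemma, mix $e_7$ with $e_8+4$, and leave the other prototiles unchanged. The resulting system has $6$ blocks of length $4$, $11$ of length $8$, $8$ of length $16$, and $4$ of length $32$. These are the original lengths multiplied by $4$, with the same multiplicities. We assign the blocks bijectively to the prototiles so that the underlying substitution $\phi$ is
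$$\begin{array}{lll}
u_i\mapsto e_{7-i}\ \ (1\le i\le6),\quad & d_0\mapsto w_1, & d_i\mapsto h_i\ \ (1\le i\le4),\\[1mm]
d_5,d_6\mapsto e_7e_8, & d_7,\dots,d_{10}\mapsto w_2,\quad & e_1,\dots,e_4\mapsto w_3,\\[1mm]
e_5,e_6\mapsto w_4, & e_7,e_8\mapsto w_5, & h_1,\dots,h_4\mapsto w_6 .
\end{array}$$
This defines a unitary substitution with dilation $4$.

The map taking a letter to the first letter of its image fixes $d_0$. Every letter reaches $d_0$ under its iterates, along the chains
$$d_5,d_6\to e_7,\qquad e_7,e_8\to d_1,\qquad d_i\to h_i\to d_0\quad(1\le i\le4),$$
$$d_7,\dots,d_{10}\to u_5,\qquad u_i\to e_{7-i},\qquad e_1,\dots,e_4\to u_1\to e_6,\qquad e_5,e_6\to d_0 .$$
So (1) of Lemma \ref{criterion} holds. The word $w_3$ begins with ten letters of length one, so (2) holds.

For primitivity it remains to see that every letter occurs in some $\phi^k(d_0)$. From $d_0$ we reach $d_1$ and $h_1$, and then $d_2,\dots,d_6$ and $u_1,\dots,u_4$. These lead to all the $h_i$ and to $e_3,\dots,e_8$. From $e_3$ we reach $u_5$, $u_6$ and $d_7$, and these lead to $e_2$, $e_1$, $d_8$, $d_9$ and $d_{10}$.

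Next let $N=29+2m$ with $m\ge1$. Add prototiles $x_j,y_j$ of length one for $1\le j\le m$. Mixing $x_j$ with $y_j+1$, and then mixing the two results end to end, gives two blocks with word $v_j=x_jy_jx_jy_j$. Replace the rule $u_1\mapsto e_6$ by
$$u_1\mapsto v_m,\qquad y_j\mapsto v_j,\qquad x_j\mapsto v_{j-1}\ \ (j\ge2),\qquad x_1\mapsto e_6 .$$
Each block is used exactly once. The arrow $u_1\to e_6$ in the chains above becomes $u_1\to x_m\to\dots\to x_1\to e_6$, we have $y_j\to x_j$, and every new letter is reached from $u_1$. So the hypotheses of Lemma \ref{criterion} still hold.

Finally let $N=2m$. Use only the prototiles $x_j,y_j$, and mix each pair once, to get two blocks with word $x_jy_j$. Assign to $x_j$ a block from the pair numbered $\max(j-1,1)$, and to $y_j$ a block from the pair numbered $\min(j+1,m)$, using each block once. The dilation is $2$. All first letters are eventually $x_1$, and every letter is reached from $x_1$. Condition (2) is trivial here, so Lemma \ref{criterion} applies again.
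\end{proof}

The substitutions in Theorem \ref{odd} are a.e.\ two-to-one over the odometer. We thus have:

\begin{corollary}
For every odd $N\ge29$ there is an ergodic two-point extension of the dyadic odometer, given by a primitive substitution, whose spectrum on the orthogonal complement of the eigenfunctions is Lebesgue of multiplicity $N$.
\end{corollary}

\end{document}
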